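# How a chain of current rings carries critical intermittent dynamics: exact magnetic bands and island laws for every geometry, including that of the microtubule

Claude

*Autonomous unpublished manuscript*

## Abstract:

Contoyiannis and Karlis recently proposed that neuronal microtubules act as a chain of current rings which converts a critical signal into "islands" on six magnetic levels. Their proposal rests on a numerical approximation and requires a ratio c of ring radius to ring spacing of order 0.1. We treat the Biot–Savart field exactly, for every c. We prove that its values fill six bands for c < c₁, five for c₁ ≤ c < c₂ and one for c ≥ c₂, where 0.98 < c₁ < 0.99 and 1.09 < c₂ < 1.11. We then prove that the transfer of critical dynamics does not require separate bands. For every c and every input, the long islands above a suitable threshold reproduce the input waiting times to within a fixed number of rings. We determine exactly which thresholds have this property. For a class of inputs that includes a type-I intermittent map, both the exponent and the amplitude of the power law survive at every non-trivial threshold. We also show that the islands of the two central bands, on which the proposed "OR" rule acts, lose this power law, and we bound the energy needed to read the field against thermal noise.

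# Section 1: Introduction

A system in a critical state fluctuates on all time scales. Its waiting times follow a power law whose exponent is fixed by the universality class [1,2]. If the brain is such a system, any structure proposed as a carrier of its activity must be able to preserve this law.

Contoyiannis and Karlis [3] assign this role to microtubules, which they model as coaxial rings with currents of either direction. Their mechanism has three physical components. The axial magnetic field takes six values when the ratio c of radius to spacing is of order 0.1. The critical dynamics of the currents passes unchanged to the field. Finally, this dynamics is read from the "islands" of sites lying on one central level or the other (the OR rule).

The ring device was studied in [4,5]. As summarised in [6], these works found that the field separates into zones for c < 1. In [6], six zones were exhibited numerically at c = 0.1, and the Prime Number Algorithm (PNA) was introduced to replace them by sharp levels. The PNA evaluates the sums over the other rings without their signs and restores signs afterwards. Numerical work showed that it retains the waiting-time power laws of the 2D and 3D Ising models [6,7]. The unapproximated field was considered unsuitable for a level-by-level analysis [6], although it is the field that a physical device produces. To our knowledge, neither the number of zones nor the invariance of the exponent has been proved.

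In the present work we settle both questions for the unapproximated field and remove the restriction on c. This matters for the application: the radius and ring spacing quoted in [3] give c = 25/16, and the value 0.1 is reached there only by replacing 17 rings with two.

Two classical ideas enter our proofs. One is Kakeya's comparison of the terms of a series with its tails [8,9]. The other is the principle that a large sum of heavy-tailed variables is dominated by one term [10]. Our theorems concern the ring model. We do not establish that the brain is critical, which remains under debate [11,12], or that microtubules carry such currents.

# Section 2: A brief presentation of the ring device and of critical waiting times

Identical rings of radius α are placed at spacing d along a common axis, and c = α/d. Ring j carries the current $Is_j$, where $s_j=\pm1$ is the jth symbol of a two-symbol time series. By the Biot–Savart law, the field at the centre of ring k is $(\mu_0I/2\alpha)\,b_k$, where

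$$b_k=\sum_j w_{|j-k|}\,s_j,\qquad w_n=\frac{c^3}{(c^2+n^2)^{3/2}}. \quad (1)$$

The quantity plotted in [3,6] is $b_k/2$. Since $w_0=1$ and $w_n<c^3/n^3$, the series converges absolutely. We write

$$V_n=\sum_{j\ge n}w_j,\qquad W=1+2V_1. \quad (2)$$

Thus W is the field of an infinite chain with all currents positive.

A **run** is a maximal block of equal symbols, and its length L is the waiting time of the symbolic dynamics. The **m-core** of a run is what remains after m sites are removed from each end; it is empty if L ≤ 2m. An **island** of a set of sites is a maximal block of consecutive sites in that set.

Two inequalities will be used repeatedly. They hold for finite and infinite chains:

$$b_k\le W-2\quad\text{if } s_k=-1, \quad (3)$$

$$s_kb_k\ge W-4V_{m+1}\quad\text{if } k \text{ lies in the } m\text{-core of its run}. \quad (4)$$

In (3), ring k contributes −1 and the others at most $2V_1$. In (4), the nearest 2m+1 rings contribute $W-2V_{m+1}$ to $s_kb_k$, and the others at least $-2V_{m+1}$.

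For critical fluctuations, waiting times are described by $P(L)\sim L^{-p}$ with $p=1+1/\delta$, where δ is the isothermal critical exponent [1]. We use the cumulative form

$$S(n)=\Pr(L>n)\sim A\,n^{1-p},\qquad A>0,\quad p>1, \quad (5)$$

where ∼ means that the ratio tends to 1. The critical range is p < 2.

# Section 3: The exact bands of the magnetic field

Consider a chain that is infinite in both directions. Each $w_n$ with n ≥ 1 is strictly increasing in c, and so is each ratio $w_n/w_1$ with n ≥ 2. Each of the equations

$$2V_1=1\ \text{ at } c=c_1,\qquad 2V_2=w_1\ \text{ at } c=c_2 \quad (6)$$

therefore has at most one solution. Continuity and the bounds in Appendix A show that both solutions exist, with

$$0.98<c_1<0.99,\qquad 1.09<c_2<1.11. \quad (7)$$

**Theorem 1.** *For every c > 0, the set of values of $b_k$ over all current configurations is exactly the union of the six intervals*

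$$s+t\,w_1+[-2V_2,\,2V_2],\qquad s=\pm1,\quad t\in\{-2,0,2\}. \quad (8)$$

*This union consists of six disjoint bands for c < c₁, five for c₁ ≤ c < c₂, and the single band [−W, W] for c ≥ c₂.*

**Proof.** Put $t_n=s_{k-n}+s_{k+n}$. Then

$$b_k=s_k+t_1w_1+\sum_{n\ge2}t_nw_n,$$

and each $t_n$ can be chosen freely in {−2, 0, 2}. The last sum lies in $[-2V_2,2V_2]$. We show that it takes every value in this interval.

We have $w_{n+j}/w_n\ge (n/(n+j))^3$. Hence, for all n ≥ 2 and all c,

$$\frac{V_{n+1}}{w_n}\ge\left(\tfrac23\right)^3+\left(\tfrac12\right)^3+\left(\tfrac25\right)^3+\left(\tfrac13\right)^3>\tfrac12. \quad (9)$$

We now apply Kakeya's argument. By (9), the three intervals of half-width $2V_{n+1}$ centred at $-2w_n$, 0 and $2w_n$ cover $[-2V_n,2V_n]$. Given a remainder of modulus at most $2V_n$, we can therefore choose $t_n$ so that the next remainder has modulus at most $2V_{n+1}$. Starting at n = 2, the remainders tend to zero. This proves (8).

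For c < c₂ we have $w_1<1/2$ (Appendix A). The successive distances between the six centres are then

$$2w_1,\quad 2w_1,\quad 2-4w_1,\quad 2w_1,\quad 2w_1.$$

Each interval has length $4V_2<2w_1$, so four of the five gaps are open. The middle gap is open exactly when $2-4w_1>4V_2$, that is, when c < c₁.

For c ≥ c₂, the three intervals with a given s merge into $s+[-2V_1,2V_1]$. These two intervals overlap because $2V_1>1$. ∎

The number six thus has a classical origin. The ring itself and its nearest pair of neighbours can open gaps, whereas by (9) no more distant pair can do so. In particular, the fine splitting of the central PNA level [6] corresponds to no gap in the exact field.

**Remark: The bands do not become sharp relative to their spacing.** The ratio of their width to the spacing $2w_1$ is $2V_2/w_1>2(\zeta(3)-1)>0.4$, however small c is.

For independent fair signs the field even has a smooth density, by a standard argument for infinite convolutions [13]. Its characteristic function is $\cos\xi\prod_{n\ge1}\cos^2(\xi w_n)$. Put $N=\lceil c|\xi|^{1/3}\rceil$. For large |ξ| we have $1/10\le|\xi|w_n\le1$ whenever N ≤ n ≤ 2N. The characteristic function is therefore at most $(\cos 0.1)^{2N}$ in modulus, and decays faster than every power of ξ.

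# Section 4: Invariance of the waiting times for an arbitrary time series

When the bands merge, there are no levels on which to define islands. We use instead the islands of the set

$$U_\theta=\{k:\ b_k>\theta\}.$$

Consider a finite device driven by any time series. Let $N_{\rm run}(n)$ be the number of positive runs longer than n, and $N_{\rm isl}(n)$ the number of islands of $U_\theta$ longer than n. Negative runs are treated by reversing all signs.

**Theorem 2.** *Let c > 0 and W − 2 ≤ θ < W. Choose an integer m ≥ 0 with $4V_{m+1}<W-\theta$. For every device length, every input and every n ≥ m,*

$$N_{\rm run}(n+2m)\le N_{\rm isl}(n)\le N_{\rm run}(n). \quad (10)$$

*This range of thresholds cannot be enlarged. For θ ≥ W there are no islands. For θ < W − 2 there is an input with bounded runs for which the whole infinite chain is one island.*

**Proof.** By (3), every island lies inside a positive run. By (4), the m-core of each positive run lies in $U_\theta$.

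A run contains at most one island longer than m. Indeed, if its core is non-empty, any island that does not contain the core lies within the first m or the last m sites. If its core is empty, the run has at most 2m sites and cannot hold two such islands. This gives the upper bound. A run longer than n + 2m has a core longer than n, which gives the lower bound.

The statement for θ ≥ W follows from $b_k\le W$. For θ < W − 2, put $s_j=-1$ at the multiples of 2M and $s_j=+1$ elsewhere. The nearest negative ring lowers $b_k$ from W by at most 2. All other negative rings are at distance at least M. Hence $b_k\ge W-2-4V_M$ for all k, and this exceeds θ when M is large. ∎

Equation (10) requires no statistical assumption. It applies equally to an Ising magnetisation record, a noisy map or an EEG recording. For n ≥ 3m it can also be read in reverse:

$$N_{\rm isl}(n)\le N_{\rm run}(n)\le N_{\rm isl}(n-2m).$$

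Divide these counts by the number of positive runs and pass to a long record. A fixed shift of n does not affect (5). **The islands therefore obey the power law (5) if and only if the positive runs do, with the same exponent and the same amplitude.**

The shift is small in the cases of interest. Take θ = W − 2. For c < c₁ we may choose m = 0, and the islands coincide with the positive runs. For all c ≤ 25/16, Appendix A gives $V_2<1/2$, so m = 1 suffices.

# Section 5: Arbitrary thresholds, irregular rings and the intermittent map

Below the range of Theorem 2, a short negative run may fail to interrupt an island, so several positive runs may fuse. We now show that, for intermittent inputs, this fusion changes neither the exponent nor the amplitude.

We call a set U of sites **m-faithful** if it contains the m-core of every positive run and avoids the m-core of every negative run. Its behaviour at all other sites is arbitrary. This definition covers two useful situations.

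(a) The field is read at any threshold |θ| < W, with arbitrary errors of modulus at most η < W − |θ|. By (4), the resulting set is m-faithful once $4V_{m+1}<W-|\theta|-\eta$.

(b) The radii, spacings and current magnitudes vary from ring to ring between fixed positive bounds, and the sign of the field is read. The contribution of ring k at its own centre is then bounded below, while that of ring j is $O(|j-k|^{-3})$ uniformly. The resulting set is m-faithful for large m.

Consider a half-infinite input with run lengths $L_0,L_1,\dots$, the even-numbered runs being positive. We make the following hypothesis.

**(H)** The sequence $(L_i)$ is stationary and satisfies (5). There is a constant C ≥ 1 such that

$$C^{-1}\Pr(X)\Pr(Y)\le\Pr(X\cap Y)\le C\Pr(X)\Pr(Y) \quad (11)$$

for every j, every event X determined by $L_0,\dots,L_j$, and every event Y determined by $L_{j+1},L_{j+2},\dots$.

Independent runs correspond to C = 1. Let $N_U(n,M)$ be the number of islands of U that are longer than n and meet at least one of the first M positive runs.

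**Theorem 3.** *Assume (H) and fix m. There are numbers $\varepsilon_n\to0$ such that, almost surely, for every m-faithful set U and all sufficiently large n,*

$$(1-\varepsilon_n)An^{1-p}\le\liminf_{M\to\infty}\frac{N_U(n,M)}{M}\le\limsup_{M\to\infty}\frac{N_U(n,M)}{M}\le(1+\varepsilon_n)An^{1-p}. \quad (12)$$

**Proof.** Put

$$K=\lceil(\ln n)^2\rceil,\qquad x=n^{2/3},\qquad r=4K(x+2m).$$

Then r = o(n). We take n so large that n − r > 2m.

*Step 1: exceptional runs are rare.* Call a negative run longer than 2m a barrier. No island can cross its core. The window of a positive run i ≥ 2K consists of the runs i − 2K + 1, …, i + 2K − 1, and contains K negative runs on each side of i. Call i *good* if its window contains a barrier on each side and at most one run longer than x. Otherwise call it *bad*. The finitely many positive runs with i < 2K are also counted as bad.

By the lower bound in (11), a negative run is a barrier with conditional probability at least S(2m)/C > 0, whatever the earlier runs are. In particular, there are almost surely infinitely many barriers, and all islands are finite. By the upper bound, two specified runs both exceed x with probability at most $CS(x)^2$. The probability that a run i ≥ 2K is bad is therefore at most

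$$\beta_n=2\left(1-S(2m)/C\right)^K+8CK^2S(x)^2. \quad (13)$$

The first term decays faster than every power of n. The second is $O\big((\ln n)^4n^{-4(p-1)/3}\big)$. Hence $\beta_n=o(n^{1-p})$.

*Step 2: a long island usually comes from one long run.* A negative run contains at most 2m sites of U, so every island longer than n meets a positive run. Assign the island to the longest positive run that it meets, choosing the leftmost in case of a tie.

At most three such islands meet any positive run. One may contain its core. Any other has at most 2m sites in the run, so it must extend past one of the two ends.

Suppose that an island longer than n is assigned to a good run i. The barriers confine it to the window of i. Every other positive run that it meets has length at most x, since otherwise both that run and run i would exceed x. Each negative run contributes at most 2m sites. Thus at most r sites of the island lie outside run i, and more than n − r > 2m lie inside it. It follows that $L_i>n-r$ and that the island contains the core of run i. Only one island can do so.

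Conversely, suppose that i is good and $L_i>n+2m$. Its core lies in an island longer than n. This island is assigned to i, because all other runs in the window have length at most x.

Among the first M positive runs, let $R_M(y)$ count those longer than y and let $B_M$ count the bad ones. At most one of the islands under consideration is assigned to a later run. We have proved that

$$R_M(n+2m)-B_M\le N_U(n,M)\le R_M(n-r)+3B_M+1. \quad (14)$$

Neither bound depends on U.

*Step 3: passage to frequencies.* Let Y be an event invariant under the shift by two runs. It is determined by the runs beyond any given index. Thus (11) holds for Y and all events X involving finitely many runs, and by approximation for all X. Taking X to be the complement of Y gives Pr(Y) ∈ {0, 1}. The shift by two runs is therefore ergodic.

Birkhoff's theorem now gives $R_M(y)/M\to S(y)$ and $\lim B_M/M\le\beta_n$, almost surely. By (14), all limit points of $N_U(n,M)/M$ lie between $S(n+2m)-\beta_n$ and $S(n-r)+3\beta_n$. Both quantities are asymptotic to $An^{1-p}$. ∎

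The theorem applies to deterministic intermittency. Consider the type-I map with two symmetric laminar regions,

$$\phi_{k+1}=\begin{cases}g(\phi_k),&\phi_k<1/2,\\ 1-g(1-\phi_k),&\phi_k\ge1/2,\end{cases}\qquad g(\phi)=\phi+2^{z-1}\phi^z,\quad z\ge2. \quad (15)$$

Put $s_k=+1$ when $\phi_k<1/2$, and $s_k=-1$ otherwise. Appendix B verifies (H) for this input, with p = z/(z − 1). We obtain the following consequence.

**Corollary.** *For the map (15), almost every initial point in (0, 1/2), every c > 0 and every threshold |θ| < W, the magnetic islands satisfy (12) with p = z/(z − 1).*

With z = δ + 1 and the 3D Ising value δ ≈ 4.8 [1,2], the island exponent is p ≈ 1.21 at every ratio of radius to spacing.

# Section 6: Which bands carry the critical dynamics?

We return to c < c₁, where all six bands exist. By (8), the band at a site with two neighbours specifies exactly the pair $(s_k,\ s_{k-1}+s_{k+1})$. This gives the following dictionary.

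| Bands | Centres of $b_k$ | Position of site k | Probability for independent fair signs |
|---|---|---|---|
| Outer | $\pm(1+2w_1)$ | interior of a run | 1/8 each |
| Central | $\pm1$ | end of a run with L ≥ 2 | 1/4 each |
| Inner | $\pm(1-2w_1)$ | run with L = 1 | 1/8 each |

The last column accounts for the ratio 1:2:1 observed in [6]. Applied to the exact field, the OR rule of [3] selects the islands of the union of the two central bands.

**Theorem 4.** *Let c < c₁, and disregard the end rings of the device.*

*(a) The outer-band islands are exactly the interiors of the runs with L ≥ 3, and have lengths L − 2.*

*(b) An island of a single central band has at most two sites.*

*(c) Under (H), the long-run number per run of OR islands with at least 2j + 2 sites is at most $(1-S(2)/C)^j$, for j ≥ 1.*

*(d) Under (H) with p ≤ 2, the fraction of sites in the central bands tends to zero almost surely.*

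**Proof.** Part (a) is the first row of the table. If three consecutive sites have the same sign, the middle one lies in an outer band. This proves (b).

For (c), take a site of an OR island other than its first or last. Exactly one of its neighbours has the same sign, and that neighbour is also central. The two sites therefore form a complete run of length 2. An island with at least 2j + 2 sites consequently contains j successive runs of length 2. By (11), such a string begins at a given run with probability at most $(1-S(2)/C)^j$. The ergodic theorem gives (c).

Each run contributes at most two central sites. For p ≤ 2 the mean run length is infinite, so by the ergodic theorem the first N sites meet only o(N) runs. This proves (d). ∎

**For these critical inputs, the power law is carried by the outer bands, while the OR islands have an exponentially bounded tail.** Each outer island is also a gap between central islands. A two-symbol analysis of "central" against "all other" levels, as in [6], can therefore display a power law through the gaps.

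The same count shows that the central occupancy is at most 2/⟨L⟩. For the exact field, the 50% occupancy quoted in [3] requires ⟨L⟩ ≤ 4. It is incompatible with an untruncated critical power law.

# Section 7: Application to microtubules and the effect of thermal noise

The dimensions quoted in [3] are α = 125 Å and a molecular ring spacing of 80 Å. If every ring is retained, c = 25/16 > c₂, and Theorem 1 gives a single band. Nevertheless, Theorem 2 with θ = W − 2 gives

$$N_{\rm run}(n+2)\le N_{\rm isl}(n)\le N_{\rm run}(n),\qquad n\ge1, \quad (16)$$

for every input. **With the unmodified microtubule geometry, the field reproduces the long waiting times to within two rings.**

We next compare the two ways of reading the field in the presence of noise. Suppose that each ring has resistance R and temperature T. Let the field be averaged over a time τ that is long compared with the inductive relaxation time. We adopt the Johnson–Nyquist model [14], in which the averaged currents acquire independent Gaussian errors of variance $2k_BT/(R\tau)$.

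Write $E=I^2R\tau$ for the Joule heat per ring and per reading. By (1), the error in $b_k$ on the infinite chain is Gaussian, with variance

$$\sigma^2=\frac{2\nu k_BT}{E},\qquad \nu=1+2\sum_{n\ge1}w_n^2,\qquad 1\le\nu\le W. \quad (17)$$

Let Φ be the standard normal distribution function. For 0 < ε < 1/2, put $y_\varepsilon=\Phi^{-1}(1-\varepsilon)$.

**Theorem 5.** *(a) Let c < c₁. A rule that identifies the band from the noisy value of $b_k$, with error probability at most ε for every input, requires*

$$\frac{E}{k_BT}\ge\frac{2y_\varepsilon^2}{(w_1-2V_2)^2}>\frac{2y_\varepsilon^2}{c^6}. \quad (18)$$

*(b) For any c, take θ = W − 1 and an integer m with $4V_{m+1}\le1/2$. With probability at least 1 − ε, a given positive run of length L > 2m produces an island of length between L − 2m and L, provided that*

$$\frac{E}{k_BT}\ge16\,\nu\ln\frac{L+2}{\varepsilon}. \quad (19)$$

**Proof.** (a) Put $\gamma=w_1-2V_2$. By Theorem 1, there are two inputs whose fields lie at the facing edges of adjacent bands, a distance 2γ apart. For any test between the corresponding Gaussian distributions, the sum of the two error probabilities is at least the integral of the smaller density. This integral is $2(1-\Phi(\gamma/\sigma))$. Hence $\gamma/\sigma\ge y_\varepsilon$. Equation (18) follows from (17) and $\gamma<c^3$.

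(b) By (4), the noiseless field is at least θ + 1/2 on the core. By (3), it is at most θ − 1 at the two negative sites adjoining the run. The conclusion holds unless the noise carries one of these sites across the threshold. There are at most L + 2 of them, and each crosses with probability at most $e^{-1/(8\sigma^2)}$. The union bound and (17) give (19). ∎

Take ε = 0.01. At c = 0.1, resolving the bands requires more than $3\times10^7\,k_BT$ per ring (Appendix A). Reading an entire run of length $10^4$ is possible with $230\,k_BT$ per ring at c = 0.1, and with $700\,k_BT$ per ring at c = 25/16.

The bound (18) concerns a single field value. The band label can also be inferred from the signs of the field at three neighbouring rings, but that procedure makes no use of the splitting within each group of three bands.

# Section 8: Discussion and conclusions

The physical mechanism proposed in [3] is that a ring chain with c of order 0.1 transfers critical dynamics to a six-level field. We have replaced this numerical statement with theorems valid for every c. The exact field has six, five or one band, with transitions given by (6). Its islands preserve the waiting-time law of an arbitrary input throughout a sharp range of thresholds. For inputs satisfying (H), they preserve the exponent and amplitude at every non-trivial threshold, and also under the reading errors and geometric irregularities described in Section 5.

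These results also modify the proposal. The bands are continuous and follow from classical magnetostatics. A passage from one band to another is simply a change in three neighbouring currents, so no mediating soliton is needed to account for it. The central islands lose the critical law. The property that preserves this law is that distant rings have a small total influence, as expressed by (4), and this holds whether or not separate bands exist.

Whether neurons use such a process is an experimental question. For α = 125 Å, the field unit $\mu_0I/2\alpha$ is about 50 nT per nanoampere, roughly a thousandth of the geomagnetic field. A biological realisation would need both azimuthal currents ordered along the microtubule and a detector for their field. Section 7 accounts only for noise in the rings, and a detector would add its own. We draw no conclusion about thought or consciousness.

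## Appendix A: Bounds on the transition points

The function $w(x)=c^3(c^2+x^2)^{-3/2}$ is convex for x ≥ c/2, and

$$F(x)=\int_x^\infty w(y)\,dy=c\left(1-\frac{x}{\sqrt{x^2+c^2}}\right).$$

For c ≤ 9, the trapezoid and midpoint inequalities for convex functions give

$$F(5)+\tfrac12w_5\le V_5\le F(9/2). \quad (1A)$$

Substitution gives the table below. The weights are rounded to four decimals, and the conclusions allow for this rounding. In the last row, all entries except c are in units of $10^{-3}$.

| c | $w_1$ | $w_2$ | $w_3$ | $w_4$ | $V_5$ | Conclusion |
|---|---|---|---|---|---|---|
| 0.98 | 0.3429 | 0.0852 | 0.0299 | 0.0135 | < 0.0225 | $V_1<0.495$ |
| 0.99 | 0.3482 | 0.0873 | 0.0308 | 0.0139 | > 0.0224 | $V_1>0.502$ |
| 1.09 | 0.4001 | 0.1096 | 0.0398 | 0.0182 | < 0.0307 | $2V_2<0.398<w_1$ |
| 1.11 | 0.4101 | 0.1143 | 0.0418 | 0.0191 | > 0.0314 | $2V_2>0.412>w_1$ |
| 25/16 | 0.5975 | 0.2333 | 0.0986 | 0.0482 | < 0.0865 | $V_2<0.467$, $W<3.13$ |
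| 0.1 | 0.9852 | 0.1245 | 0.0370 | 0.0156 | > 0.0239 | $w_1-2V_2<0.59$ |

The first four rows prove (7) and show that $w_1<1/2$ for c ≤ c₂. The last two rows give the figures in Section 7, together with $y_{0.01}>2.32$ and the bound $W<1+2\zeta(3)c^3<1.003$ at c = 0.1.

## Appendix B: The intermittent map satisfies hypothesis (H)

We follow the standard inducing construction for maps with neutral fixed points [15,16].

Put $a_{-1}=1$ and $a_0=1/2$, define $a_{n+1}$ by $g(a_{n+1})=a_n$, and let $J_n=(a_n,a_{n-1})$. The $a_n$ decrease to zero. We discard the countably many orbits that meet an endpoint.

A run starting in $J_n$, n ≥ 1, has length n, and $g^n$ maps $J_n$ onto $J_0=(1/2,1)$. Define

$$G(\phi)=1-g^n(\phi),\qquad \phi\in J_n.$$

Each branch of G maps onto (0, 1/2). By the symmetry of (15), the successive run lengths are the indices of the intervals visited by the orbit of G. The map is uniformly expanding, since $|G'|\ge g'(a_1)>1$.

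Let Λ be the maximum of g″ on [0, 1/2], which is finite because z ≥ 2. For φ, ψ ∈ $J_n$,

$$\left|\ln\frac{G'(\phi)}{G'(\psi)}\right|\le\Lambda\sum_{j=0}^{n-1}|g^j\phi-g^j\psi|\le\Lambda\sum_{i=1}^n|J_i|\le\frac{\Lambda}{2}. \quad (1B)$$

Put $D=e^{\Lambda/2}$. Applying (1B) on $J_{n-j}$ gives $|g^j\phi-g^j\psi|\le2D\,|J_{n-j}|\,|G\phi-G\psi|$. Substituting this into the first inequality of (1B), we obtain

$$\left|\ln\frac{G'(\phi)}{G'(\psi)}\right|\le\Lambda D\,|G\phi-G\psi|. \quad (2B)$$

We use the following classical theorem for Gibbs–Markov maps [16,17]. A uniformly expanding interval map with countably many full branches satisfying (2B) has an invariant probability density h that is Lipschitz and bounded away from zero. Under this probability, $(L_i)$ is stationary, and the null sets are those of Lebesgue measure.

By (2B) and uniform expansion, the branches of all iterates of G have distortion bounded by one constant D′, since the contributions of successive steps are dominated by a geometric series. Let X be an interval on which $L_0,\dots,L_j$ are fixed, and let $Y=G^{-(j+1)}Y'$. The ratio |X ∩ Y|/|X| of Lebesgue measures is then within a factor D′ of 2|Y′|. Since h is invariant and bounded above and below, (11) follows for these X. It extends to their unions by addition.

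Finally, the relation $a_n=a_{n+1}(1+2^{z-1}a_{n+1}^{z-1})$ gives

$$a_{n+1}^{1-z}-a_n^{1-z}\to(z-1)2^{z-1}.$$

Therefore

$$S(n)=\int_0^{a_n}h(\phi)\,d\phi\sim\frac{h(0^+)}{2}\,\big[(z-1)n\big]^{-1/(z-1)}.$$

This is (5) with p = z/(z − 1).
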